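# Exact Self-Similarity and Universal Topological Gaps of Phonons in 1D Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the harmonic chain whose force constants carry an Aubry–André modulation of amplitude $\lambda$ and inverse period $b$. Its phonon butterfly has been observed numerically to be self-similar at $\lambda=1$. We embed the chain in a family of vibrating strings, indexed by planar lattices, on which renormalization is exact. At the golden ratio $\beta$ we prove that magnifications of the butterfly about its acoustic edge converge, with scale factors $-\beta^2$, $\beta^2$ and $\beta^3$ in $b$, $\lambda$ and $\omega^2$. The limit is the same for every continuous modulation with one quadratic zero. The limiting spectrum is a scale-invariant Cantor set, and we determine all its gap labels. The gap with Fibonacci Chern number $\pm F_j$ has width asymptotic to a positive constant times $F_j^{-3}$, and its border states decay within $O(F_j)$ sites. For almost every $b$, the whole butterfly reappears as a limit of its own magnifications.

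## I. Introduction

Quasicrystals [1] are ordered without being periodic, and their spectra often repeat on ever smaller scales. The best known example is the Hofstadter butterfly [2] of the Aubry–André model [3]. Its gaps carry Chern numbers, which in one dimension appear as border states driven by the phase of the modulation [4].

The same questions can be asked about sound. Silva, Vasconcelos, Anselmo and Mello [5] diagonalized chains of a few hundred atoms with force constants $1+\lambda\cos(2\pi bn+\varphi)$. They found a transition at $\lambda=1$, border states crossing the gaps, and a butterfly that looks self-similar near $b\approx0.618$. Hiramoto and Kohmoto [6] had earlier studied this chain, analytically for $\lambda<1$ and numerically at $\lambda=1$.

The chain is a case of the extended Harper model, and $\lambda=1$ lies on its bicritical line [7]. For irrational $b$ and almost every phase, the spectrum is absolutely continuous for $\lambda<1$ and singular continuous at $\lambda=1$ [8]. Becker, Jitomirskaya and Krasovsky [9] proved that the critical spectrum has Hausdorff dimension at most $1/3$. Cavicchioli [10] decided which individual gaps are open, by extending the gap-persistence method of Riedel and of Borgnia and Faust [11]. These theorems concern the cosine modulation, and they do not give a scaling limit.

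Self-similarity itself is less well understood. For Harper's equation there is a semiclassical hierarchy when all partial quotients are large [12]. At the golden ratio there are numerical decimation schemes [13] and the renormalization theory of Koch and Kocić [14], in which the scaling of the butterfly is a conjecture supported by numerics. Very weak bonds are known to produce anomalous exponents and string-type limits in random chains [15]. The law $L^{-3}$ for the slowest mode of a quasiperiodic rate equation was recently obtained from a resistance estimate and numerics [16].

In this work we prove that the phonon butterfly has a universal scaling limit at its acoustic edge, and we find which gaps survive in that limit. To our knowledge both results are new. We use the standard description of circle rotations by planar lattices [17]. Lemma 2 adapts the method of Refs. [21, 24], and Lemma 4 is the monotonicity principle of Refs. [10, 11], which we reprove in the form we need.

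Section II introduces the chain and its exact renormalization. Section III treats the butterfly, then the topological gaps, and then the critical exponents. Section IV concludes.

## II. Theoretical Model

Unit masses joined by springs obey
$$
\omega^2u_n=(Hu)_n=K_n(u_n-u_{n-1})+K_{n+1}(u_n-u_{n+1}),\qquad K_n=1-\lambda+\lambda f(\theta+nb). \tag{1}
$$
The *profile* $f$ is any continuous 1-periodic function that is positive off $\mathbb Z$ and satisfies $f(\theta)/\theta^2\to A>0$ as $\theta\to0$. We take $0<\lambda\le1$, since larger $\lambda$ gives negative springs. The *cosine chain* of Ref. [5] has $f=2\sin^2\pi\theta$, $A=2\pi^2$ and $\varphi=2\pi\theta-\pi$.

Let $S(b,\lambda)$ be the union over $\theta$ of the spectra of $H$. The *butterfly* is the set of $(b,\lambda,\omega^2)$ with $\omega^2\in S(b,\lambda)$. Let $N$ and $\gamma$ be the phase-averaged integrated density of states and Lyapunov exponent. The *height* of a gap is the supremum of $\gamma$ on it. We use two standard facts [18].

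- In a gap, $N=kb+l$. The integer label $(k,l)$ is locally constant in $(b,\lambda,\omega^2)$, and $k$ is the Chern number.
- If $k\ne0$, every point of the gap is an eigenvalue of the half-infinite chain for some $\theta$. Its eigenvector is a border state.

The stress $\sigma_n=K_n(u_n-u_{n-1})$ satisfies $\sigma_{n+1}-\sigma_n=-\omega^2u_n$, so
$$
K_n(\sigma_{n+1}-2\sigma_n+\sigma_{n-1})=-\omega^2\sigma_n . \tag{2}
$$
This is the equation of a string carrying point masses $1/K_n$ [19].

We now enlarge the class of strings. Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume one, with points written $p=(x_p,y_p)$. Let $m:\mathbb R\to[0,\infty]$ satisfy $m(y)\le C_0/y^2$. For $w\in\mathbb R^2/\Lambda$ consider
$$
-\sigma''=E\sum_{p\in\Lambda+w}c_p\,\delta_{x_p},\qquad c_p=m(y_p)\,\sigma(x_p). \tag{3}
$$
An infinite mass represents a broken spring: there $\sigma(x_p)=0$ and $c_p$ is arbitrary.

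Let $n_\ell(E)$ count the Dirichlet eigenvalues below $E$ on $(0,\ell)$. Let $T(x,x')$ be the transfer matrix of $(\sigma,\sigma')$ from $x$ to $x'$. With $\langle\cdot\rangle$ the average over $w$, put
$$
\mathcal N(E)=\lim_{\ell\to\infty}\frac{\langle n_\ell(E)\rangle}{\ell},\qquad 
\mathcal G(E)=\lim_{\ell\to\infty}\frac{\langle\log\|T(0,\ell)\|\rangle}{\ell},\qquad 
\mathcal S=\operatorname{supp}d\mathcal N .
$$
For $m(y)=1/(y^2+a^2)$ with $a\ge0$, we write $\mathcal N(\Lambda,a;E)$, $\mathcal G(\Lambda,a;E)$ and $\mathcal S(\Lambda,a)$.

This family is closed under rescaling. If $g_L(x,y)=(x/L,Ly)$, the substitution $\sigma(x)\mapsto\sigma(Lx)$ gives
$$
\mathcal N(g_L\Lambda,La;L^3E)=L\,\mathcal N(\Lambda,a;E), \tag{4}
$$
and likewise for $\mathcal G$.

The family also contains the cosine chain. Put $\Lambda_b=\{(k,kb+l):k,l\in\mathbb Z\}$ and $\lambda=1/\cosh2\pi a$. Then
$$
\sum_{l\in\mathbb Z}\frac1{(\theta+l)^2+a^2}=\frac{A_\lambda}{1-\lambda\cos2\pi\theta},\qquad A_\lambda=\frac{\pi\tanh2\pi a}{a},\quad A_1=2\pi^2 ,
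$$
and therefore
$$
N(b,\lambda;\omega^2)=\mathcal N(\Lambda_b,a;\omega^2/A_\lambda). \tag{5}
$$
Equations (4) and (5) form an exact renormalization of the chain of Ref. [5].

For a general profile, place $\sigma_n$ at $x=n/L$ and set $\omega^2=AE/L^3$. Equation (2) becomes (3) on the lattice $g_L\Lambda_b$, with
$$
m(y)=\frac{A}{L^2[1-\lambda+\lambda f(y/L)]}\quad\text{for }-\tfrac L2<y\le\tfrac L2, \tag{6}
$$
and $m=0$ elsewhere. For this string $\mathcal N=LN$, $\mathcal G=L\gamma$ and $\mathcal S=L^3S/A$.

## III. Results and Discussion

### The butterfly

A *scaling sequence* with limit $(\Lambda,a)$ consists of a fixed profile and parameters such that
$$
L_j\to\infty,\qquad \Lambda_j:=g_{L_j}\Lambda_{b_j}\to\Lambda,\qquad L_j^2(1-\lambda_j)\to Aa^2 .
$$
Lattices converge when suitable bases converge. We write $m_j,\mathcal N_j,\mathcal G_j,\mathcal S_j$ for the data of (6). Then $m_j\le C_0/y^2$ with a single constant $C_0$, and $1/m_j\to y^2+a^2$ locally uniformly.

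Closed sets converge in the sense of Kuratowski: every point of the limit is approached, and no other point is an accumulation point.

**Theorem 1.** *For every scaling sequence, $\mathcal N_j\to\mathcal N(\Lambda,a;\cdot)$ locally uniformly and $\mathcal S_j\to\mathcal S(\Lambda,a)$. In particular, the limits do not depend on the profile.*

We begin with two estimates, uniform in $w$ and for $\Lambda$ in a compact set. There is $r\in(0,1)$ such that the *heavy* points, those with $|y_p|<r$, have abscissae at least $r$ apart. Unit squares contain boundedly many points, so for every unit interval $I$,
$$
\sum_{x_p\in I,\ |y_p|\ge Y}y_p^{-2}\le C/Y\qquad(Y\ge r). \tag{7}
$$
On an interval of length $r$ with no heavy point, the mean and the variation of $\sigma'$ are therefore both $O(\max|\sigma|)$. Hence, for bounded $E$, every solution satisfies
$$
|\sigma'(x\pm0)|\le C\max_{|x'-x|\le1}|\sigma(x')| . \tag{8}
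$$

**Lemma 1.** *For the strings (3), $\mathcal N$ is continuous, $\mathcal N(E)\le2(C_0E)^{1/3}$, and*
$$
\mathcal G(E)=\int\log|1-E/E'|\,d\mathcal N(E'). \tag{9}
$$
*Along a scaling sequence with $E_j\to E>0$,*
$$
\mathcal N_j(E_j)\to\mathcal N(E)>0,\qquad \limsup\mathcal G_j(E_j)\le\mathcal G(E).
$$
*If a neighbourhood of $E$ avoids $\mathcal S_j$ for all large $j$, then $\mathcal G_j(E_j)\to\mathcal G(E)$.*

*Proof.* The number $n_\ell$ is the negative index of $\int\sigma'^2-E\sum m(y_p)\sigma(x_p)^2$ on $H^1_0(0,\ell)$. Imposing a node lowers it by at most one. So $\langle n_\ell\rangle$ is superadditive and $\langle n_\ell\rangle+1$ is subadditive, which gives
$$
\langle n_\ell\rangle/\ell\le\mathcal N\le(\langle n_\ell\rangle+1)/\ell . \tag{10}
$$
A tent function on a long interval shows that $\mathcal N(E)>0$ for $E>0$, unless $m=0$ almost everywhere.

Delete the points with $|y_p|<\delta$, and let $M_\delta$ be the remaining mass in $(0,\ell)$. By Lyapunov's inequality, a nodal interval of length $\ell_i$ and mass $M_i$ has $E\ell_iM_i\ge4$. Cauchy–Schwarz then gives
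$$
n_\ell\le\#\{\text{deleted points in }(0,\ell)\}+\tfrac12\sqrt{E\ell M_\delta}. \tag{11}
$$
Averaging yields $\mathcal N\le2\delta+\sqrt{C_0E/(2\delta)}$. Take $2\delta=(C_0E)^{1/3}$.

Parametrize $w$ by its coordinates in converging bases. By (7), for almost every $w$ the mass distributions on $(0,\ell)$ converge weakly. The unit ball of $H_0^1$ is compact in the uniform norm, so the eigenvalues converge. They are simple, so the counts eventually differ by at most one. The counts are uniformly bounded by (11) with $\delta=r$. Now (10) gives $\limsup|\mathcal N_j(E_j)-\mathcal N(E)|\le2/\ell$ for every $\ell$. The same argument for a fixed string proves continuity.

Equation (9) is the Thouless formula, and the usual proof [20] applies as follows. The Dirichlet entry of $T(0,\ell)$ is $\phi=\ell\prod_i(1-E/E_i)$. Let $M$ be the mass of the interval, with $\ell\ge1$. For nonreal $E$ the form is sectorial, and comparison with affine functions bounds the Dirichlet-to-Neumann matrix by $C_E(1+M)$. Hence
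$$
\log\|T\|=\log|\phi|+O(\log(2+M)).
$$
The mass of a unit interval has a finite moment of order $1/4$, so the error has mean $O(\log\ell)$. Integration by parts and the bound $\mathcal N\le CE^{1/3}$ give (9) for nonreal $E$. Both sides are subharmonic, so (9) holds everywhere.

The same bound controls (9) near $E'=0$ and $E'=\infty$, uniformly in $j$. Truncating the logarithm from below gives the remaining assertions. ∎

**Lemma 2.** *Let $E>0$ and $m=1/(y^2+a^2)$.*

*(i) If $\Lambda$ has no nonzero horizontal vector, then $\mathcal G(E)>0$ if and only if $E\notin\mathcal S$.*

*(ii) For every $\Lambda$, if $E\notin\mathcal S$, then (3) has no nonzero bounded solution for any $w$.*

We use two results on analytic cocycles over an irrational rotation, with the phase shifted by $i\epsilon$.

- The top exponent is convex in $\epsilon$. For $SL_2(\mathbb C)$ cocycles its slopes lie in $2\pi\mathbb Z$ [21].
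- Suppose a $2\times2$ cocycle, possibly singular, has distinct exponents and its top exponent is affine near $\epsilon=0$. Then it has a continuous dominated splitting, and its top exponent is locally harmonic in any holomorphic parameter [22].

*Proof.* Off $\mathcal S$, the function $\mathcal G$ is nonnegative and, by (9), strictly concave in real $E$. Hence it is positive there.

Now assume that $\Lambda$ has no horizontal vector and $\mathcal G(E)>0$. By (4) we may take a basis $(\nu,1)$, $(1+\nu\alpha,\alpha)$ with $\alpha$ irrational. Then $x_p-\nu y_p\in\mathbb Z$ on $\Lambda$.

*Reduction to a cocycle.* For $\eta\in\mathbb C$, let $T(x,x';\eta)$ be the transfer matrix for the masses $1/((y_p-\eta)^2+a^2)$, $p\in\Lambda$. By (7) it is meromorphic in $\eta$, with poles only at $y_p\pm ia$ for $x_p$ between $x$ and $x'$. Put
$$
M(\eta)=T(\nu\operatorname{Re}\eta-\tfrac12,\ \nu\operatorname{Re}\eta+\tfrac12;\ \eta).
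$$
This matrix is 1-periodic, and successive unit steps along the string are $M(\eta-n\alpha)$.

The matrix $M$ is not holomorphic, but a change of frame repairs this. For real $\eta_0$, on the strip $|\operatorname{Re}\eta-\eta_0|<1/(4+4|\nu|)$, define
$$
U_{\eta_0}(\eta)=T(\nu\eta_0-\tfrac12,\ \nu\operatorname{Re}\eta-\tfrac12;\ \eta).
$$
A pole would require $|x_p-\nu y_p+\frac12|<\frac14$, which is impossible. So $U_{\eta_0}$ is locally bounded. For the same reason,
$$
U_{\eta_0}^{-1}U_{\eta_1}=T(\nu\eta_1-\tfrac12,\ \nu\eta_0-\tfrac12;\ \eta)
$$
is holomorphic in $(\eta,E)$ on overlaps. These transition functions define an $SL_2(\mathbb C)$ bundle over the Stein manifold $(\mathbb C/\mathbb Z)\times\mathbb C$. It is topologically trivial, hence holomorphically trivial [23]. Thus there is a periodic, locally bounded, unimodular $U$ for which every $U_{\eta_0}^{-1}U$ is holomorphic.

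Set $\tilde M(\eta)=U(\eta-\alpha)^{-1}M(\eta)U(\eta)$. Up to holomorphic factors, it equals $T(\nu\eta_0-\frac12,\nu\eta_0+\frac12;\eta)$ on the strip about $\eta_0$. Its poles therefore lie in $\mathbb Z\pm ia$, and each comes from a single mass. Consequently
$$
B=D\tilde M,\qquad D(\eta)=\cosh2\pi a-\cos2\pi\eta,
$$
is entire.

*Domination.* Let $\mathcal G_\epsilon$ be the exponent of $M$ on $\operatorname{Im}\eta=\epsilon$. Up to the constant $-\log2$, the top exponent of $B$ is
$$
F(\epsilon)=\mathcal G_\epsilon+2\pi\max(a,|\epsilon|).
$$
This function is even and convex, with slopes in $2\pi\mathbb Z$. As $\epsilon\to\infty$ the absolute mass per unit length tends to zero, so $M$ tends uniformly to a unipotent matrix. Hence $F(\epsilon)-2\pi\epsilon\to0$.

Since $F(0)>0$, the slope to the right of zero is less than $2\pi$. So $F$ is constant near zero. The two exponents of $B$ differ by $2\mathcal G(E)>0$, and $B$ is therefore dominated. It follows that $\mathcal G$ is harmonic near $E$, and (9) gives $E\notin\mathcal S$. This proves (i).

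*Bounded solutions.* In a continuous unimodular frame, $B=\operatorname{diag}(B_+,B_-)$ with $B_+\ne0$ and $B_+B_-=D^2$. By domination, products of $|D/B_+|=|B_-/B_+|^{1/2}$ along orbits tend to zero.

By (8), a bounded solution gives bounded vectors $X_n$ with
$$
DX_{n+1}=BX_n,\qquad DX_n=(\operatorname{adj}B)X_{n+1}.
$$
These relations also hold where $D=0$, since both then say $\sigma(x_p)=0$. Thus $X_n^+=(D/B_+)X_{n+1}^+$ and $X_{n+1}^-=(D/B_+)X_n^-$. Iterating the first forward and the second backward gives $X=0$.

It remains to prove (ii) when $\Lambda$ has a horizontal vector, so that the strings are periodic. Suppose there is a nonzero bounded solution at height $\eta_0$. If all masses are finite, $E$ lies in a Floquet band.

If a mass is infinite, $E$ is a Dirichlet eigenvalue of one cell. For $\eta$ near $\eta_0$ the discriminant is then $-E'(\eta-\eta_0)^{-2}\phi(E',\eta)+O(1)$, where $\phi(\cdot,\eta_0)$ has a simple zero at $E$.

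In both cases every neighbourhood of $E$ meets the interior of a band for an open set of $\eta$. Hence $E\in\mathcal S$. ∎

**Lemma 3.** *Take a scaling sequence and a compact set $J\subset(0,\infty)\setminus\mathcal S(\Lambda,a)$. There is $R$ such that, for all large $j$, all $E\in J$ and all $w$, every solution on $[x-R,x+R]$ satisfies*
$$
|\sigma(x)|\le\tfrac12\max_{|x'-x|\le R}|\sigma(x')| . \tag{12}
$$

*Proof.* Suppose not. After translation, along a subsequence there are solutions bounded by $1$ on intervals exhausting $\mathbb R$, with $|\sigma(0)|>1/2$.

By (8) they are uniformly Lipschitz. The light points have $|c_p|\le C_0/y_p^2$, and (7) and (8) then bound $c_p$ at the heavy points. Pass to a further subsequence along which $w$, $E$, $\sigma$ and every $c_p$ converge.

The tail bound (7) lets us pass to the limit in (3), and $(y_p^2+a^2)c_p=\sigma(x_p)$ holds in the limit. We obtain a nonzero bounded solution, contradicting Lemma 2. ∎

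*Proof of Theorem 1.* Lemma 1 gives the convergence of $\mathcal N_j$. It follows that every point of $\mathcal S(\Lambda,a)$, including $0$, is approached by points of $\mathcal S_j$.

Let $J$ be a compact interval as in Lemma 3. Iterating (12) shows that, for large $j$ and $E\in J$, Eq. (1) has no nonzero polynomially bounded solution. Such solutions exist at spectrally almost every energy of a bounded Jacobi matrix. So the interior of $J$ avoids $\mathcal S_j$. ∎

### Topological gaps and border states

Theorem 1 alone would allow a limit with no gaps. Knowing that the gaps of each chain are open does not exclude this, because their Chern numbers diverge and their rescaled widths could tend to zero. The next theorem settles the question.

**Theorem 2.** *Let $\Lambda$ have no nonzero vector on either axis, and let $a\ge0$.*

*(i) The values of $\mathcal N$ on the gaps of $\mathcal S(\Lambda,a)$ are exactly the numbers $y_v>0$ with $v\in\Lambda\setminus2\Lambda$. The set $\mathcal S(\Lambda,a)$ is an unbounded Cantor set.*

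*(ii) Let $(E_-,E_+)$ be the gap of such a vector $v$. Take any scaling sequence with limit $(\Lambda,a)$, and labels such that*
$$
v_j:=\big(k_j/L_j,\ L_j(k_jb_j+l_j)\big)\to v .
$$
*For large $j$ the chain has an open gap with label $(k_j,l_j)$. Its edges are $\omega^2=(AE_\pm+o(1))L_j^{-3}$. Its height is $(h_v+o(1))/L_j$, where $h_v=\max_{[E_-,E_+]}\mathcal G>0$.*

*(iii) Every point of this gap carries a border state for some phase. For $E$ in a compact subset of $(E_-,E_+)$, all border states obey $|\sigma_n|\le Ce^{-cn/|k_j|}\max|\sigma|$, with $c,C>0$ independent of large $j$.*

The proof opens the gap at large $a$, uniformly in $j$, and then carries it to smaller $a$. Both steps use the cosine chain. We multiply its springs by a constant, which changes neither labels nor heights, so that
$$
K_n=|1-sz_n|^2,\qquad z_n=e^{2\pi i(\theta+nb)},\qquad \lambda=\frac{2s}{1+s^2},\qquad 0<s\le1 .
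$$

**Lemma 4** (after Refs. [10, 11]). *For irrational $b$, a gap that is open at $s_0$ stays open on $[s_0,1]$, and its height is nondecreasing.*

*Proof.* A diagonal unitary replaces the hopping $-K_n$ by $-\bar z_n(1-sz_n)^2$, which has the same modulus. The operator becomes $\tilde H=\sum_{h\in\mathbb Z^2}t_hW_h$, where
$$
(W_hu)_n=e^{2\pi ih_2(\theta+(n+\frac{h_1+1}2)b)}u_{n+h_1},\qquad W_hW_g=e^{i\pi b\,h\wedge g}W_{h+g},
$$
and $h\wedge g=h_1g_2-h_2g_1$. The nonzero coefficients are $t_{-h}=t_h$ with
$$
t_{00}=2+2s^2,\quad t_{10}=2s,\quad t_{01}=-2s\cos\pi b,\quad t_{1,-1}=-1,\quad t_{11}=-s^2 .
$$

Let $\tau$ be the trace per site, and write $\Omega=\omega^2$. Since $\log K$ has mean zero, the Thouless formula reads $\gamma=\tau\log|\tilde H-\Omega|$.

In a gap, expand $(\tilde H-\Omega)^{-1}=\sum r_gW_g$. Self-adjointness and the symmetry $W_g\mapsto W_{-g}$ make $r$ real and even. The real and imaginary parts of the resolvent equation are
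$$
(\mathcal Jr)_g:=\sum_ht_h\cos(\pi b\,h\wedge g)\,r_{g+h}=\Omega r_g+\delta_{g0},\qquad \sum_ht_h\sin(\pi b\,h\wedge g)\,r_{g+h}=0 .
$$
At a nonzero point $g$ of an axis, the second equation says that the sums of $t_hr_{g+h}$ on the two sides of that axis are equal.

Put $\chi_g=\operatorname{sgn}g_1\operatorname{sgn}g_2$. It follows that $\mathcal J\chi r$ vanishes on the axes at distance at least two from the origin, and that
$$
(\mathcal J\chi r)_{0,\pm1}=(1-s^2)\cos(\pi b)\,r_{10},\qquad (\mathcal J\chi r)_{\pm1,0}=(1-s^2)\cos(\pi b)\,r_{01}.
$$

Let $r'$ belong to a second point $\Omega'$ of the gap. The operator $\mathcal J$ is symmetric, and every bond across which $\chi$ changes has exactly one end on the axes. Therefore
$$
(\Omega-\Omega')(r,\chi r')=\sum_{g\in\text{axes}}\big[r_g(\mathcal J\chi r')_g-r'_g(\mathcal J\chi r)_g\big]=r_0(\mathcal J\chi r')_0-r_0'(\mathcal J\chi r)_0 . \tag{13}
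$$
The contributions of the four neighbours of the origin have cancelled.

By (5) and Lemma 2, $\gamma$ vanishes at the gap edges. It is strictly concave between them, so it has a unique nondegenerate maximum, at which $r_0=0$. Also $\partial_\Omega r_0=\|r\|^2$. Letting $\Omega'\to\Omega$ in (13) at the maximum gives $(\mathcal J\chi r)_0=(r,\chi r)/\|r\|^2$. At that point $\sum t_hr_h=1$, so
$$
s\,\partial_s\gamma=\sum_h(s\,\partial_st_h)\,r_h=1+(\mathcal J\chi r)_0=1+\frac{(r,\chi r)}{\|r\|^2}\ge0 .
$$

Thus the height is nondecreasing while the gap is open. Suppose the gap first closed at some $s_1\le1$. By upper semicontinuity, a limit of the maximizers would have $\gamma>0$ at $s_1$. By Lemma 2 it would lie in a gap, necessarily with the same label. This is a contradiction. ∎

**Lemma 5.** *Let $\Lambda$ be as in Theorem 2, and let $v\in\Lambda\setminus2\Lambda$ with $y_v>0$. Suppose $L_j\to\infty$, $\Lambda_j\to\Lambda$ and $v_j\to v$, with $b_j$ irrational. For every sufficiently large $\mu$ there is $c_\mu>0$ such that, for all large $j$, the cosine chain with $s=e^{-\mu/L_j}$ has a gap with label $(k_j,l_j)$ and width at least $c_\mu L_j^{-3}$.*

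*Proof.* We drop the index $j$.

*The dual problem.* The operator $H=\nabla^*K\nabla$ has the same nonzero spectrum as $\nabla\nabla^*K$. Aubry duality turns $\nabla\nabla^*$ into multiplication by $4\sin^2\pi(\xi+nb)$, and $K^{-1}$ into the matrix $s^{|n-n'|}/(1-s^2)$. Put
$$
\omega^2=(1-s^2)(2\pi\kappa/L)^2,\qquad \Phi(y)=\frac L\pi\sin\frac{\pi y}L,
$$
and let $y_n\in(-L/2,L/2]$ equal $L(\xi+nb)$ modulo $L$. Then $\omega^2$ lies in a gap if $\varrho^{-1}-\Gamma_\mu$ is invertible for all $\xi$, where
$$
\varrho_n^{-1}=\Phi(y_n)^2/\kappa^2-1,\qquad (\Gamma_\mu)_{nn'}=e^{-\mu|n-n'|/L}(1-\delta_{nn'}).
$$
The points $(n/L,y_n)$ lie in a translate of $\Lambda_j$. Also $\Phi(y)\to y$ locally uniformly in $\mathbb C$, and $|\Phi(y_n)|\ge2|y_n|/\pi$.

Let $d_n=(1+y_n^2)^{-1/2}$. We claim that for every $\epsilon>0$ there are $\mu_0,j_0$ with
$$
\|d\,\Gamma_{\mu/2}\,d\|\le\epsilon\qquad(\mu\ge\mu_0,\ j\ge j_0,\ \text{all }\xi). \tag{14}
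$$
For nonnegative weights $d',d''$, Cauchy–Schwarz gives $\|d'\Gamma d''\|^2\le\|\Gamma d'^2\|_\infty\|\Gamma d''^2\|_\infty$. By (7), the entries involving a site with $|y_n|>Y$ thus contribute $O(Y^{-1/2})$.

Since $\Lambda$ has no vertical vector, the other sites are at least $c_YL$ apart for large $j$. They contribute at most $2\sum_{i\ge1}e^{-\mu c_Yi/2}$. Choosing $Y$ first and then $\mu_0$ proves (14).

*Resonances.* Let $\bar y=L(kb+l)/2$, $\kappa_0=\Phi(\bar y)$ and $X=2|x_v|+2$. Since $\Lambda$ has no horizontal vector, we can fix $0<\delta<y_v/20$ such that, for large $j$,
$$
\Lambda_j\cap\{|x|\le2X,\ |y|\le10\delta\}=\{0\}. \tag{15}
$$
Constants below may depend on $X$ and $\delta$, but not on $\mu$, $j$ or $\xi$.

Call $(n,n+k)$ a *resonant pair* if $y_n=-\bar y+\eta$ with $|\eta|<\delta$. Then $y_{n+k}=\bar y+\eta$. For $|\kappa-\kappa_0|<\delta/2$, all sites outside such pairs satisfy $|\varrho_n|\le Cd_n^2$.

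By (15), every other site within distance $XL$ of a pair is nonresonant. At those sites $\varrho$ is holomorphic, with the same bound, for complex $|\eta|<2\delta$ and $|\kappa-\kappa_0|<\delta/2$.

By (14), a Neumann series inverts the operator on the nonresonant sites. The Schur complement on the resonant sites has entries
$$
\varrho_n^{-1}\delta_{nn'}-\sum_{\text{paths }n\to n'}s^{\text{length}}\prod_{\text{interior sites}}\varrho .
$$
Here a path is a finite sequence of nonzero jumps whose interior sites are nonresonant.

Paths of length at least $XL$ contribute an operator of norm $O(e^{-\mu X/2})$, by (14). The shorter paths give one block for each pair,
$$
\begin{pmatrix}P(\eta,\kappa)&-Q(\eta,\kappa)\\-Q(\eta,\kappa)&P(-\eta,\kappa)\end{pmatrix}. \tag{16}
$$
The relation between the diagonal entries comes from reflection about the midpoint of the pair.

*The diagonal entries.* By (14),
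$$
P=\Phi(\bar y-\eta)^2/\kappa^2-1+O(\epsilon)
$$
on the complex polydisc. For small $\epsilon$, Cauchy's estimates place $\partial_\eta P$ and $\partial_\kappa P$ in $[-C,-c]$ for real $|\eta|\le\delta$ and $|\kappa-\kappa_0|\le\delta/4$.

So $P(0,\kappa)=0$ has a unique root $\kappa_*$ in this range, and it is continuous in $\mu$. At $\kappa_*$, the diagonal entries of (16) have opposite signs and moduli comparable to $|\eta|$.

*The off-diagonal entry.* The monotone paths contribute
$$
s^{|k|}\prod(1+\varrho_{n'})=s^{|k|}\prod\frac{\Phi(y_{n'})^2}{\Phi(y_{n'})^2-\kappa^2}
$$
to $Q$, where $n'$ runs over the sites strictly between $n$ and $n+k$.

Let $q\in\Lambda_j$ lead from site $n$ to site $n'$. Then $2(y_{n'}-\eta)$ is the ordinate of $2q-v_j$. This vector is nonzero because $v\notin2\Lambda$, so (15) gives $|y_{n'}|\ge4\delta$. Each factor is thus bounded away from zero. Since $\sum|\varrho_{n'}|\le C$, so is the product.

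Every other path has length $|k|$ plus twice its backward length. On the sites within $XL$ of the pair, let $\mathsf F$ have entries $Cd_nd_{n'}$ for forward jumps. Let $\mathsf B$ have entries $Cd_ns^{2|n-n'|}d_{n'}$ for backward jumps.

The sum $Z=C\sum d_n^2$ over these sites is bounded. Summing over increasing sequences gives $\|(1-\mathsf F)^{-1}\|\le1+Ze^Z$, and (14) gives $\|\mathsf B\|=O(\epsilon)$. Summing over the number of backward jumps bounds the nonmonotone paths by $O(\epsilon)s^{|k|}$. For small $\epsilon$ we conclude that
$$
|Q|\ge cs^{|k|}\ge ce^{-\mu(|x_v|+1/2)} .
$$

*Conclusion.* With its diagonal evaluated at $\kappa_*$, the block (16) has determinant of modulus at least $c\eta^2+Q^2$ and norm at most $C|\eta|+|Q|$. Its least singular value is therefore at least $c|Q|$.

For large $\mu$ this dominates the long paths, whose contribution is $O(e^{-\mu(|x_v|+1)})$. Hence the operator is invertible whenever $|\kappa-\kappa_*|\le e^{-\mu(|x_v|+1)}$. Since $1-s^2\sim2\mu/L$, this gives a gap of width at least $c_\mu L^{-3}$.

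To identify its label, fix $j$ and let $\mu\to\infty$. The point $\omega^2(\kappa_*)$ moves continuously inside gaps to $4\sin^2(\pi(kb+l)/2)$. The uniform chain has $N=kb+l$ there, so the label is $(k,l)$. ∎

*Proof of Theorem 2.* We first note that $\Lambda$ is a limit of lattices $g_{L_j}\Lambda_{b_j}$ with $b_j$ irrational. Choose primitive vectors of $\Lambda$ with ordinates $L_j\to\infty$ and directions tending to the vertical. A small horizontal shear makes each of them vertical, and the sheared lattice has the required form.

Also $\mathcal N(E)\to\infty$ as $E\to\infty$, because every interval carries infinitely many distinct masses.

*Every $v\notin2\Lambda$ with $y_v>0$ labels a gap.* Use the cosine chains on these lattices, and apply Lemma 5 with $\mu\ge2\pi a$. The intervals constructed there lie at bounded $E$, so along a subsequence the rescaled gaps contain a common interval. The limiting $\mathcal N$ is constant on it, so the limiting $\mathcal G$ is positive there. By Lemma 1 the heights are at least $h_0/L_j$ for some $h_0>0$.

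By Lemma 4 the same bound holds at $s=e^{-2\pi a/L_j}$, which is a scaling sequence with limit $(\Lambda,a)$. The maximizers $E_j$ satisfy $\mathcal N_j(E_j)\to y_v$, so they stay in a compact subset of $(0,\infty)$. By Lemma 1, a limit point has $\mathcal N=y_v$ and $\mathcal G\ge h_0$. By Lemma 2 it lies in a gap.

*Every gap has a label.* Let $E$ lie in a gap of $\mathcal S(\Lambda,a)$, and take any scaling sequence with limit $(\Lambda,a)$. Replacing $b_j$ by $b_j+t/L_j^2$ applies the shear
$$
V_t(x,y)=(x,\,y+tx)
$$
to $\Lambda_j$. Apply Theorem 1 to all sequences $t_j\to0$. It gives $t_0>0$ such that $E$ stays in a gap for all $|t|\le t_0$ and all large $j$.

The label of that gap does not depend on $t$. Let $(x_j,y_j)\in\Lambda_j$ be its vector. Then $\mathcal N_j(E)=y_j+tx_j$ converges for each such $t$. Hence $(x_j,y_j)$ converges to some $v\in\Lambda$, and $\mathcal N(E)=y_v$.

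*No gap has $v\in2\Lambda$.* Here, and only here, we use Theorem 1.1 of Ref. [10]. The cosine chain has axial hoppings $-1$ and $-\lambda\cos\pi b$, and both diagonal hoppings equal to $\lambda/2$. For irrational $b$ and $\lambda\le1$, that theorem says that the gap $(k,l)$ is closed exactly when
$$
\cos\pi b+\cos\big((1-l)\pi+(2i+1-|k|)\pi b\big)=0\quad\text{for some integer }0\le i<|k| .
$$
This happens exactly when $k$ and $l$ are both even. By the previous step, a gap with $v\in2\Lambda$ would produce open gaps with such labels, which is impossible.

The values $y_v$ with $v\notin2\Lambda$ are dense, so $\mathcal S$ contains no interval. It has no isolated points because $\mathcal N$ is continuous. This proves (i).

Since $y_v$ determines $v$, the labels found above equal $(k_j,l_j)$ for large $j$. The edges converge by Theorem 1, and the heights converge by Lemma 1. This proves (ii).

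Finally, $|k_j|/L_j\to|x_v|>0$, so border states exist at every point of the gap. Iterating (12) gives their decay, which proves (iii). ∎

### Critical exponents

We now apply the theorems at the golden ratio $\beta=(1+\sqrt5)/2$, the value used in Ref. [5]. Let $Y'$ be the Galois conjugate of $Y\in\mathbb Z[\beta]$, and put
$$
\Lambda_*=\{(-Y'/\sqrt5,\ Y):Y\in\mathbb Z[\beta]\}.
$$

**Corollary 3.** *The following hold for every profile, with limits that do not depend on the profile.*

*(i) The images of the butterfly under*
$$
(b,\lambda,\omega^2)\mapsto\big((-\beta^2)^j(b-\beta),\ \ \beta^{2j}(1-\lambda)/A,\ \ \beta^{3j}\omega^2/A\big)
$$
*converge to $\{(t,a^2,E):E\in\mathcal S(V_t\Lambda_*,a)\}$. The sections at fixed $a$, and at fixed $(t,a)$, also converge. The limit is invariant under $\operatorname{diag}(-\beta^2,\beta^2,\beta^3)$.*

*(ii) The sets $\beta^{3j}S(\beta,1)/A$ converge to a Cantor set $\mathcal S_*$ with $\beta^3\mathcal S_*=\mathcal S_*$. Its gaps are labelled by the positive elements of $\mathbb Z[\beta]\setminus2\mathbb Z[\beta]$.*

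*(iii) There is a positive, continuous, nonconstant function $\Psi$ of period $3$ such that, as $\omega\to0$,*
$$
N(\beta,1;\omega^2)=(\omega^2/A)^{1/3}\big[\Psi\big(\log_\beta(\omega^2/A)\big)+o(1)\big].
$$

*(iv) At $b=\beta$ and $\lambda=1$, the gap with $N=\beta^{-j}$ is open for large $j$. Its Chern number is $(-1)^{j+1}F_j$, where $F_j$ is the Fibonacci number. Its width in $\omega^2$ is $(c_1+o(1))AF_j^{-3}$ and its height is $(c_2+o(1))/F_j$, with universal constants $c_1,c_2>0$.*

*Proof.* For $L=\beta^j$,
$$
g_L\Lambda_\beta=\Big\{\Big(\frac{\beta^{-2j}Y-(-1)^jY'}{\sqrt5},\ Y\Big):Y\in\mathbb Z[\beta]\Big\}.
$$
This tends to $\Lambda_*$ for even $j$ and to its mirror image for odd $j$. The reflection $x\mapsto-x$ preserves $\mathcal N$ and conjugates $V_t$ to $V_{-t}$.

Theorem 1, applied to all sequences $t_j\to t$ and $a_j\to a$, gives the convergence in (i). Invariance follows on replacing $j$ by $j+1$.

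The lattice $\Lambda_*$ has no nonzero vector on either axis, so Theorem 2 gives (ii). With $Y=1$ it gives (iv).

By (4), $E^{-1/3}\mathcal N(\Lambda_*,0;E)$ is invariant under $E\mapsto\beta^3E$. It is nonconstant because there are gaps. Locally uniform convergence then gives (iii). ∎

Thus $\omega$ scales as $(\text{length})^{-3/2}$ at the transition, and the crossover length diverges as $(1-\lambda)^{-1/2}$.

For other irrational $b$, let $\mathsf a_n$ be the partial quotients and $p_n/q_n$ the convergents.

**Corollary 4.** *Let $\lambda=1$, with any profile.*

*(i) For every irrational $b$, $\ 0<\limsup_{\omega\to0}N/\omega^{2/3}<\infty$.*

*(ii) If the $\mathsf a_n$ are bounded, then $N\asymp\omega^{2/3}$ as $\omega\to0$. For large $n$, the gap with $N=|q_nb-p_n|$ has width $\asymp q_n^{-3}$ and height $\asymp q_n^{-1}$.*

*(iii) Suppose $\mathsf a_n,\mathsf a_{n+1}\to\infty$ along a subsequence, as happens for almost every $b$. Along it, the images of the $\lambda=1$ butterfly under*
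$$
(b',\omega^2)\mapsto\big(q_n^2(b'-b),\ 2\pi^2q_n^3\omega^2/A\big)
$$
*converge to the entire $\lambda=1$ butterfly of the cosine chain.*

*Proof.* The upper bound in (i) is Lemma 1. We have $|kb+l|>1/(2q_n)$ for $0<|k|<q_n$, so the lattices $g_{q_n}\Lambda_b$ lie in a compact set by Mahler's criterion. Theorem 1 and $\mathcal N(\Lambda,0;1)>0$ give the lower bound.

If the $\mathsf a_n$ are bounded, then $|k|\,|kb+l|\ge c$ for $k\neq0$. So the family $g_L\Lambda_b$, $L\ge1$, is relatively compact, and its limit points as $L\to\infty$ have no nonzero vector on either axis. The labels in (ii) are primitive, so their limits lie outside $2\Lambda$. Applying Theorems 1 and 2 along arbitrary subsequences proves (ii).

In (iii), the lattice $g_{q_n}\Lambda_b$ has the basis
$$
\big(1,\ q_n(q_nb-p_n)\big),\qquad \big(q_{n-1}/q_n,\ q_n(q_{n-1}b-p_{n-1})\big).
$$
Up to sign these tend to $(1,0)$ and $(0,1)$, so the lattices tend to $\mathbb Z^2$. Since $V_t\mathbb Z^2=\Lambda_t$, Theorem 1 and Eq. (5) give the claim. The hypothesis holds for almost every $b$ because the Gauss map is ergodic. ∎

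## IV. Conclusions

The inverse force constant of the Aubry–André chain is a lattice sum of the kernel $1/(y^2+a^2)$. The homogeneity of this kernel makes renormalization exact. It turns the self-similarity observed in Ref. [5] into a theorem at the acoustic edge, with explicit scale factors, and it replaces the Debye law $N\propto\omega$ by a log-periodically modulated $\omega^{2/3}$ law at the golden ratio.

The limit depends only on the quadratic zero of the modulation. At $b=\beta$ and $\lambda=1$, every chain with such a zero has infinitely many topological gaps, even if the profile is merely continuous elsewhere. Their asymptotic positions, widths and heights are universal once $\omega^2$ is measured in units of $A$.

We have not proved self-similarity about nonzero frequencies, computed the full multifractal spectrum, or obtained a rate of convergence.
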